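\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\cut}{\mathrm{cut}}
\newcommand{\maxcut}{\mathrm{maxcut}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title{Nearly Optimal Approximation Schemes for\\ Consensus String with Outliers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Some of the reads in a sequencing experiment are too corrupted to be corrected. Boucher, Lo and Lokshtanov modelled this by the {\em Consensus String with Outliers} problem: discard $k$ of $n$ given length-$\ell$ strings so that the rest have the least total Hamming distance to a common string. They gave a PTAS whose exponent is about $\epsilon^{-4}$, ruled out an EPTAS unless FPT=W[1], and asked for tighter bounds. We give nearly matching bounds for every fraction $c=k/n$ of outliers. Put
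$$\Lambda=\frac{c^2}{\epsilon^2}\,\ln\frac{1}{\min(c,1-c)}.$$
Our lower bounds assume the Satisfiability Hypothesis (SH, also called Weak ETH), which is unaffected by the recent refutations of ETH. They hold for binary strings and every $\delta>0$.
\begin{itemize}
\item Over any alphabet, a $(1+\epsilon)$-approximation can be computed deterministically in time $2^{O(\Lambda)}(n\ell)^{O(1)}$. This is always at most $n^{O(\epsilon^{-2})}\ell^{O(1)}$.
\item Time $2^{O(\Lambda^{1-\delta})}(n\ell)^{O(1)}$ is impossible. This holds for each fixed rational $c\in(0,1)$, and also when $c$ tends to $0$ or to $1$.
\item There is no PTAS with running time $2^{(1/\epsilon)^{O(1)}}(n\ell)^{O(\epsilon^{-2+\delta})}$. The same holds for maximizing the number of non-outliers and for {\em Consensus Patterns}, and both problems have schemes with exponent $O(\epsilon^{-2})$.
\end{itemize}
\end{abstract}

\section{Introduction}

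Before DNA fragments are assembled, reads that cover the same stretch of the genome are usually replaced by their consensus. A contaminated read can distort this consensus, so it is better to remove it than to correct it. Boucher, Lo and Lokshtanov~\cite{BLL11} combined the two tasks in the following problem, where $d(\cdot,\cdot)$ denotes Hamming distance.

\medskip
\noindent{\em Consensus String with Outliers}\\
{\em Input:} a multiset $S$ of $n$ strings in $\Sigma^\ell$, and integers $k$ and $d$.\\
{\em Question:} are there $x\in\Sigma^\ell$ and $S^*\subseteq S$ with $|S^*|=n-k$ and $\sum_{s\in S^*}d(s,x)\le d$?
\medskip

\noindent It has two optimization versions.
\begin{itemize}
\item In {\em Min-distance Consensus String with Outliers}, $k$ is given and the total distance is minimized.
\item In {\em Consensus String with Max Non-Outliers}, $d$ is given and $|S^*|$ is maximized.
\end{itemize}
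Both versions have a PTAS with exponent $O(\epsilon^{-4}\log(|\Sigma|/\epsilon))$, and neither has an EPTAS unless FPT=W[1]~\cite{BLL11}. When $k/n$ is bounded away from $1$, the first has a randomized EPTAS. The hardness theorem shows that the exponent must grow as $\epsilon\to0$, but it states no rate, and it says nothing about the cost of the EPTAS. Narrowing the gap between the upper and lower bounds was left open in~\cite{BLL11}.

\paragraph{Our Results.} We show that the running time is governed by one quantity. For $0<k<n$ let
\begin{equation}\label{eq:param}
c=\frac kn,\qquad \alpha=\min(c,1-c),\qquad L=\ln\frac1\alpha,\qquad \Lambda=\frac{c^2L}{\epsilon^2}.
\end{equation}
\begin{itemize}
\item {\em Min-distance Consensus String with Outliers} has a deterministic approximation scheme with running time $2^{O(\Lambda)}(n\ell)^{O(1)}$, for all alphabets (Theorem~\ref{thm:alg}).
\item Under SH, $\Lambda$ cannot be replaced by $\Lambda^{1-\delta}$, even if the fraction of outliers is prescribed. Moreover, neither optimization version has a PTAS with exponent $O(\epsilon^{-2+\delta})$, even with an additional factor $2^{(1/\epsilon)^{O(1)}}$ (Theorem~\ref{thm:hard}).
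\item Assuming FPT$\ne$W[1], an EPTAS exists if $n-k\ge n^{1-o(1)}$, but not under the promise $n-k\ge n^{1-\kappa}$ for any fixed $\kappa>0$ (Corollary~\ref{cor:threshold}).
\item The lower bound on the exponent extends to {\em Consensus Patterns} (Theorem~\ref{thm:cp}).
\end{itemize}
Thus the best exponent of a PTAS is $\epsilon^{-2+o(1)}$ when the leading factor is at most $2^{(1/\epsilon)^{O(1)}}$. For a constant fraction of outliers the best EPTAS takes time $2^{\epsilon^{-2+o(1)}}(n\ell)^{O(1)}$. For few outliers, which is the case of interest in error correction, the cost depends mainly on $c/\epsilon$ rather than on $1/\epsilon$.

Until recently such lower bounds would have been based on the Exponential Time Hypothesis (ETH). In October 2026, OpenAI and Anthropic announced algorithms that solve 3-SAT on $N$ variables in time $2^{O(N\log\log N/\sqrt{\log N})}$; see~\cite{MIT26}. Following~\cite{MIT26}, we use the older hypothesis SH of Stearns and Hunt~\cite{SH90}, which excludes only a polynomial saving in the exponent. Our lower bounds do not subsume the one in~\cite{BLL11}, which has a different hypothesis and allows an arbitrary leading factor $f(\epsilon)$.

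\subsection*{Related Work}

Taking the consensus of a small sample goes back to the PTAS of Li, Ma and Wang~\cite{LMW02} for {\em Consensus Patterns}. For a fixed alphabet their analysis already gives ratio $1+O(1/\sqrt r)$ from $r$ samples. Brejov\'a et al.~\cite{BBHLV05} found bad instances for this kind of sampling. Our algorithm also uses two-point sampling~\cite{CG89} and the enumeration of subsets of a larger sample, as in~\cite{KSS10}. The new features of Theorem~\ref{thm:alg} are the dependence on $c$, the independence of the alphabet, and determinism.

Boucher, Lo and Lokshtanov~\cite{BLL15} later excluded an EPTAS for {\em Consensus Patterns}. For {\em Closest String}, Cygan et al.~\cite{CLPPS15} excluded time $f(\epsilon)n^{o(1/\epsilon)}$ under ETH. The closest result to ours that we know is that of Golowich~\cite{Gol26}, who showed that the $\epsilon^{-2}$ in the quasi-polynomial algorithms for free games and Nash equilibria is nearly optimal. He uses the fact that the convex hull of $2^{\tilde O(t)}$ sign vectors in dimension $h$ can contain a cube of side about $\sqrt{t/h}$. The same scaling underlies our reduction. However, a game can force a player to spread over many questions, whereas here any $n-k$ strings may be selected.

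Our reduction borrows two further ideas. Hardness of matrix norms has been proved by encoding {\em Max-Cut} as a norm maximization~\cite{HO10} and by embedding $\ell_2$ in $\ell_q$ with random projections~\cite{BGGLT18}. Random walks with double steps, derandomized by limited independence, appear in the reduction of~\cite{BLL11}.

\subsubsection*{Preliminaries}

Write $n^*=n-k$. For a string $x$, let $\cost(x)$ be the sum of the $n^*$ smallest distances from $x$ to the strings of $S$, and let $\OPT=\min_x\cost(x)$. A string determines its best set of non-outliers, and a set determines its best string by a vote in each column. So a solution may be taken to be a string. We assume $0<\epsilon\le1$ and $0<k<n$, as the other values of $k$ are trivial. A PTAS is an EPTAS if its running time is $f(\epsilon)(n\ell)^{O(1)}$.

The size of a 3-CNF formula is its number of variables plus clauses. We use SH in the following form, which is equivalent to the original one and to Weak ETH~\cite[Lemma~2.1, Theorem~2.4]{MIT26}.
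\begin{quote}
{\bf SH.} For no $\delta>0$ can 3-SAT on formulas of size $N$ be solved in time $2^{O(N^{1-\delta})}$.
\end{quote}

For a random variable $Z$ let $\|Z\|_q=(\E|Z|^q)^{1/q}$. For even $q\ge2$ let $m_q=(q-1)(q-3)\cdots1$, the $q$th moment of a standard Gaussian. Stirling's formula gives
\begin{equation}\label{eq:mq}
(q/e)^{q/2}\le m_q\le 2\,(q/e)^{q/2}.
\end{equation}

\section{Approximating Consensus String with Outliers}\label{sec:alg}

For a nonempty multiset $R$ of strings, let $f_R^j\in\mathbb R^\Sigma$ be the vector of relative frequencies of the symbols in column $j$. The algorithm estimates these vectors for an optimal set of non-outliers. We first bound the effect of an estimation error.

\begin{lemma}\label{lem:column}
Let $p$ be a probability vector with largest entry $1-u$. Let $\hat p$ be any vector, let $\Delta=\|\hat p-p\|_2$, let $a$ maximize $\hat p_a$, and put $\reg=1-u-p_a$. Then $\reg\le\sqrt2\,\Delta$. If $u\le1/4$, then $\reg\le4\Delta^2$, and $\reg=0$ whenever $\Delta<1/\sqrt8$.
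\end{lemma}
\begin{proof}
Let $p_b=1-u$. We may assume $a\ne b$. Since $\hat p_a\ge\hat p_b$, we have $\reg\le(p_b-\hat p_b)+(\hat p_a-p_a)\le\sqrt2\,\Delta$. If $u\le1/4$, then $\reg\ge1-2u\ge1/2$. Hence $\reg\le2\,\reg^2\le4\Delta^2$ and $\Delta\ge1/\sqrt8$.
\end{proof}

Only second moments of the error matter, so pairwise independent samples are enough.

\begin{lemma}\label{lem:sample}
Given $S$, an integer $r\ge8$ and a positive integer $\beta n\le n$, one can list a family $\mathcal R$ of nonempty multisets of at most $2r$ strings of $S$, in time $(2e/\beta)^{2r}(n\ell)^{O(1)}$, with the following property. For every $B\subseteq S$ of size $\beta n$ there is a distribution on members $R$ of $\mathcal R$, all consisting of strings of $B$, such that for every column $j$,
$$\E\,\|f_R^j-f_B^j\|_2^2\le\frac8r\,\bigl(1-\|f_B^j\|_2^2\bigr).$$
\end{lemma}
\begin{proof}
If $r\ge\beta n$, list all subsets of size $\beta n$ and take $R=B$. There are at most $(e/\beta)^r$ of them.

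Otherwise, let $P\in[n,2n)$ be a power of two, and identify the strings with $n$ elements of the field $\mathbb F_P$. Let $t=\lceil rP/(\beta n)\rceil$, so that $t\le\min(P,4r/\beta)$. Fix distinct $\zeta_1,\dots,\zeta_t\in\mathbb F_P$. For uniform $a,b\in\mathbb F_P$, the elements $z_i=a\zeta_i+b$ are uniform and pairwise independent. For every $(a,b)$, put in $\mathcal R$ all nonempty subsequences of $z_1,\dots,z_t$ that have at most $2r$ terms, all of them strings. Then $|\mathcal R|\le P^2(2e/\beta)^{2r}$.

Let $R$ consist of those $z_i$ that lie in $B$. Its size has mean $\mu=t|B|/P\in[r,r+1]$ and variance at most $\mu$. By Chebyshev's inequality, the event $\mathcal E=\{\mu/2\le|R|\le3\mu/2\}$ has probability at least $1-4/\mu\ge1/2$. On this event $R\in\mathcal R$. Let $e_a$ denote the unit vector of the symbol $a$, and put
$$W=\sum_{i=1}^t\mathbf 1[z_i\in B]\,\bigl(e_{z_i[j]}-f_B^j\bigr).$$
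The terms are pairwise independent with mean zero, so $\E\|W\|_2^2=\mu(1-\|f_B^j\|_2^2)$. On $\mathcal E$ we have $f_R^j-f_B^j=W/|R|$. Therefore
$$\E\bigl[\|f_R^j-f_B^j\|_2^2\bigm|\mathcal E\bigr]\le2\cdot\frac4{\mu^2}\cdot\mu\,\bigl(1-\|f_B^j\|_2^2\bigr).$$
The distribution of $R$ conditioned on $\mathcal E$ is the required one.
\end{proof}

When outliers are rare we sample the outliers instead of the non-outliers, and subtract them from the known column totals.

\begin{theorem}\label{thm:alg}
Over any alphabet, {\em Min-distance Consensus String with Outliers} has a deterministic $(1+\epsilon)$-approximation algorithm with running time $2^{O(\Lambda)}(n\ell)^{O(1)}$.
\end{theorem}
\begin{proof}
Let $S^*$ be an optimal set of non-outliers, and let $r=8+\lceil3200c^2/\epsilon^2\rceil$. Define
\begin{align*}
B&=S^*, & \hat p^{\,j}&=f_R^j &&\text{if } c\ge1/5,\\
B&=S\setminus S^*, & \hat p^{\,j}&=\frac{f_S^j-cf_R^j}{1-c} &&\text{if } c<1/5.
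\end{align*}
The size of $B$ is known, so the algorithm can list the family $\mathcal R$ of Lemma~\ref{lem:sample}. For each $R\in\mathcal R$ it forms the string $x_R$ whose $j$th symbol maximizes $\hat p^{\,j}$. It returns the $x_R$ of least cost. Since $\beta\ge\alpha\ge1/n$, we have $(2e/\beta)^{2r}=2^{O(\Lambda)}n^{O(1)}$.

Draw $R$ as in Lemma~\ref{lem:sample}. Let $u_j,\Delta_j,\reg_j$ be the quantities of Lemma~\ref{lem:column} for $p=f_{S^*}^j$ and $\hat p=\hat p^{\,j}$. Then
$$\OPT=n^*\sum_ju_j\qquad\text{and}\qquad\cost(x_R)\le n^*\sum_j(u_j+\reg_j).$$
It therefore suffices to show that $\E\,\reg_j\le\epsilon u_j$ for each $j$.

Suppose $c\ge1/5$, so that $r\ge128/\epsilon^2$. Lemma~\ref{lem:sample} gives $\E\Delta_j^2\le\frac8r(1-(1-u_j)^2)\le16u_j/r$. If $u_j\le1/4$, then $\E\,\reg_j\le64u_j/r\le\epsilon u_j$. Otherwise $\E\,\reg_j\le\sqrt{32u_j/r}\le u_j\sqrt{128/r}\le\epsilon u_j$.

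Suppose $c<1/5$. Since $f_S^j=(1-c)f_{S^*}^j+cf_B^j$, we have $\Delta_j=\frac c{1-c}\|f_R^j-f_B^j\|_2<\frac14\sqrt2=1/\sqrt8$. So $\reg_j=0$ if $u_j\le1/4$. Otherwise
$$\E\,\reg_j\le\sqrt2\cdot\frac{5c}4\cdot\sqrt{\frac8r}=\frac{5c}{\sqrt r}\le\frac{20c\,u_j}{\sqrt r}\le\epsilon u_j.\qedhere$$
\end{proof}

Considering $c\le1/2$ and $c\ge1/2$ separately shows that
\begin{equation}\label{eq:lambda}
\Lambda\le\epsilon^{-2}\ln(en/n^*).
\end{equation}

\begin{corollary}\label{cor:max}
Over any alphabet, both optimization versions have a PTAS with running time $n^{O(\epsilon^{-2})}\ell^{O(1)}$.
\end{corollary}
\begin{proof}
For the first version use~\eqref{eq:lambda}. For the second we follow~\cite[Theorem~3]{BLL11}. Try all sets of size at most $1/\epsilon$. For each larger $n^*$, run Theorem~\ref{thm:alg} and discard the $\lceil\epsilon n^*\rceil$ chosen strings that are farthest from the consensus. For the optimal $n^*$, at least $(1-2\epsilon)n^*$ strings remain, with total distance at most $(1-\epsilon)(1+\epsilon)d\le d$. Return the largest feasible set found, and rescale $\epsilon$.
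\end{proof}

\section{Hardness Results}\label{sec:hard}

We now show that Theorem~\ref{thm:alg} and Corollary~\ref{cor:max} are nearly optimal.

\begin{theorem}\label{thm:hard}
Assume SH and let $0<\delta<1$. The following hold for binary strings.
\begin{enumerate}
\item[(a)] Neither {\em Min-distance Consensus String with Outliers} nor {\em Consensus String with Max Non-Outliers} has a PTAS with running time $2^{(1/\epsilon)^{O(1)}}(n\ell)^{O(\epsilon^{-2+\delta})}$.
\item[(b)] Let $0<\kappa<1$, and let $c_1,c_2,\ldots\in(0,1)$ be rationals such that $c_\ell$ has denominator $2^{O(\ell^{1-\kappa})}$ and is computable in time $\ell^{O(1)}$. Then {\em Min-distance Consensus String with Outliers}, restricted to instances with $k/n=c_\ell$, has no approximation scheme with running time $2^{O(\Lambda^{1-\delta})}(n\ell)^{O(1)}$.
\end{enumerate}
\end{theorem}

The reduction is from {\em Max-Cut} in graphs of bounded degree. The following statement is Dinur's nearly linear PCP theorem~\cite{Din07} combined with the standard gadget and expander reductions~\cite{PY91}. Each of these reductions has linear size and loses a constant factor in the gap.

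\begin{proposition}[\cite{Din07,PY91}]\label{prop:pcp}
There are constants $0<\rho<1$ and $D\ge2$, and a polynomial-time algorithm that maps a 3-CNF formula of size $N$ to an integer $K$ and a graph $G$ with $\ell\le N\log^{O(1)}N$ vertices and maximum degree at most $D$, such that $\maxcut(G)\ge K$ if the formula is satisfiable, and $\maxcut(G)\le K-\rho\ell$ otherwise.
\end{proposition}

We may assume that $D$ is a power of two and that $\ell$ exceeds any given constant. An algorithm that separates the two cases in time $2^{O(\ell^{1-\delta'})}$, for some $\delta'>0$, refutes SH.

We use the alphabet $\{-1,1\}$, so that $d(s,y)=(\ell-\langle s,y\rangle)/2$. The columns are the vertices of $G$, and a consensus string $y$ is a cut, whose size we denote by $\cut(y)$. The input strings will be noise. For every $y$, their inner products with $y$ will be nearly Gaussian, with a variance of order $\ell$ that increases with $\cut(y)$. The best $\alpha$ fraction of the strings then lies about $\sqrt L$ standard deviations above the mean. So a better cut saves an amount of order $\sqrt{L\ell}$ on each of these strings. This square root is the source of the exponent $\epsilon^{-2}$.

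\paragraph{Construction.} We first define a random string $s\in\{-1,1\}^\ell$. Let $E$ be the edge set of $G$, and orient it arbitrarily. Add dangling edges, each having a tail but no head, until every vertex is incident to exactly $D$ edges. Give each edge $e$ an independent uniform sign $\chi_e$. Each vertex $u$ independently picks a uniformly random incident edge $e$. It sets $s[u]=\chi_e$ if it is the tail of $e$, and $s[u]=-\chi_e$ if it is the head.

Fix $y\in\{-1,1\}^\ell$ and condition on the picks. Then $\langle s,y\rangle=\sum_ea_e\chi_e$, where $|a_e|=1$ if exactly one endpoint picked $e$, $a_e=y[u]-y[v]$ if $e=uv$ was picked by both endpoints, and $a_e=0$ otherwise. This is a random walk with single and double steps. Its variance is
$$Q=\sum_ea_e^2=\ell-2\sum_{\substack{uv\in E\\ \text{picked by both}}}y[u]\,y[v].$$
Averaging over the picks gives
\begin{equation}\label{eq:var}
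\sigma_y^2:=\E Q=\ell+\frac{4\,\cut(y)-2|E|}{D^2}\in\Bigl[\frac\ell2,\frac{3\ell}2\Bigr].
\end{equation}
We put $Z_y=\langle s,y\rangle/\sigma_y$.

\begin{definition}
A random variable $Z$ is {\em $(\gamma,p)$-Gaussian} if it is symmetric and $(1-\gamma)^qm_q\le\E Z^q\le(1+\gamma)^qm_q$ for all even $q$ with $2\le q\le p$.
\end{definition}

\begin{lemma}\label{lem:moments}
For every $\gamma\in(0,1)$ there is $\lambda>0$, independent of $G$ and $y$, such that $Z_y$ is $(\gamma,\lambda\ell)$-Gaussian.
\end{lemma}
\begin{proof}
Choose $\lambda\le\gamma^2/64$ so small that $e^{-\gamma^2/(32\lambda)}\le\gamma$. Let $q$ be even with $2\le q\le\lambda\ell$. Condition on the picks and expand $\E(\sum_ea_e\chi_e)^q$. Only monomials with even exponents survive, and they are nonnegative. Replacing the signs by standard Gaussians can only increase them, which gives the upper bound $m_qQ^{q/2}$. Keeping only the monomials in which every exponent is $0$ or $2$ gives the lower bound
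$$m_q\sum_{e_1,\dots,e_{q/2}\text{ distinct}}a_{e_1}^2\cdots a_{e_{q/2}}^2\ \ge\ m_q\max(Q-2q,0)^{q/2},$$
where the sum is over ordered tuples and we used $a_e^2\le4$.

Now average over the picks. By Jensen's inequality and $2q\le\gamma\sigma_y^2$, we get $\E Z_y^q\ge(1-\gamma)^{q/2}m_q\ge(1-\gamma)^qm_q$.

For the upper bound, note that the edges picked by both endpoints form a matching. So $Q\le2\ell\le4\sigma_y^2$, and changing one pick changes $Q$ by at most $4$. The bounded differences inequality~\cite{McD89} gives $\Pr[Q\ge\E Q+t]\le e^{-t^2/(8\ell)}$. Taking $t=\gamma\sigma_y^2\ge\gamma\ell/2$, we obtain
$$\frac{\E Z_y^q}{m_q}\le(1+\gamma)^{q/2}+2^qe^{-\gamma^2\ell/32}\le(1+\gamma)^{q/2}+e^{-\gamma^2\ell/64}.$$
Since $\ell\ge2/\lambda$, the last term is at most $\gamma$, so the sum is at most $(1+\gamma)^q$.
\end{proof}

The gap in Proposition~\ref{prop:pcp} is a small constant. We therefore need to locate the tail of $Z_y$ within a factor close to $1$, using only $O(L)$ moments. Recall that $L=\ln(1/\alpha)$.

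\begin{lemma}\label{lem:tail}
For every $\eta\in(0,1)$ there are $\gamma>0$ and $L_0$ such that, if $L\ge L_0$ and $Z$ is $(\gamma,4L)$-Gaussian, then
\begin{enumerate}
\item[(i)] $\alpha^{-1/q}\|Z\|_q\le(1+\eta)\sqrt{2L}$, where $q$ is the even integer in $[2L,2L+2)$;
\item[(ii)] $\Pr\bigl[Z\ge(1-\eta)\sqrt{2L}\bigr]\ge\alpha$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\xi=\eta/10$ and $\gamma=\xi^2/8$, and let $L$ be large in terms of $\eta$. We have $\alpha^{-1/q}\le\sqrt e$. So by~\eqref{eq:mq}, the left side of (i) is at most $(1+\gamma)2^{1/q}\sqrt{2L+2}$, which proves (i).

For (ii), let $p$ be the largest even integer not exceeding $2L/(1+8\xi)$, and let $h$ be an even integer in $[\xi p,2\xi p]$. Put
$$\theta_1=(1-\xi)\sqrt{p-h},\qquad\theta_2=\frac{\sqrt{p+h}}{1-\xi}.$$
We show that half of the $p$th moment comes from $\theta_1<|Z|\le\theta_2$. Since $(p-h)^{h/2}m_{p-h}\le m_p$ and $m_{p+h}\le(p+h)^{h/2}m_p$, we have
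\begin{align*}
\E\bigl[Z^p;\,|Z|\le\theta_1\bigr]&\le\theta_1^{h}\,\E Z^{p-h}\le(1-\xi)^h(1+\gamma)^{2p}m_p,\\
\E\bigl[Z^p;\,|Z|>\theta_2\bigr]&\le\theta_2^{-h}\,\E Z^{p+h}\le(1-\xi)^h(1+\gamma)^{2p}m_p.
\end{align*}
On the other hand $\E Z^p\ge e^{-2\gamma p}m_p$. So each of the two quantities is at most $e^{-\xi^2p+4\gamma p}\,\E Z^p\le\frac14\E Z^p$. It follows that $\theta_2^p\Pr[|Z|>\theta_1]\ge\frac12\E Z^p$. Using symmetry,~\eqref{eq:mq} and $\theta_2^2\le pe^{6\xi}$, we get
$$\Pr[Z>\theta_1]\ge\tfrac14e^{-p(1/2+3\xi+2\gamma)}\ge e^{-p(1/2+4\xi)}\ge e^{-L}=\alpha.$$
Finally, $\theta_1\ge(1-\xi)\sqrt{(1-10\xi)2L-2}\ge(1-\eta)\sqrt{2L}$.
\end{proof}

For a random variable $Z$ with quantile function $F^{-1}$, let $T_\alpha(Z)=\frac1\alpha\int_{1-\alpha}^1F^{-1}(t)\,dt$. If $Z$ is uniform on a multiset of $n$ numbers and $\alpha n$ is an integer, this is the mean of the $\alpha n$ largest numbers.

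\begin{lemma}\label{lem:top}
For every $\eta\in(0,1)$ there are constants $\gamma,g_0>0$ and $C\ge4$, and a function $g(\alpha)\ge g_0\sqrt L$, such that for all $\alpha\in(0,1/2]$ every $(\gamma,CL)$-Gaussian $Z$ satisfies
$$(1-\eta)\,g(\alpha)\le T_\alpha(Z)\le(1+\eta)\,g(\alpha).$$
\end{lemma}
\begin{proof}
Take $\gamma$ and $L_0$ from Lemma~\ref{lem:tail}. For $L\ge L_0$ let $g(\alpha)=\sqrt{2L}$. The lower bound follows from (ii). The upper bound follows from (i), because $T_\alpha(Z)\le\alpha^{-1/q}\|Z\|_q$ by H\"older's inequality.

For $L<L_0$ let $g(\alpha)=T_\alpha(\mathcal N)$, where $\mathcal N$ is a standard Gaussian. Then $g(\alpha)\ge\sqrt{2/\pi}$, which is at least $g_0\sqrt L$ for a suitable $g_0$. Suppose that the bounds fail in this range however much we decrease $\gamma$ and increase $C$. Then there are $(1/i,i)$-Gaussian variables $Z_i$ and numbers $\alpha_i\ge e^{-L_0}$ with $|T_{\alpha_i}(Z_i)-T_{\alpha_i}(\mathcal N)|>\eta\sqrt{2/\pi}$. Every moment of $Z_i$ tends to that of $\mathcal N$, so $Z_i\to\mathcal N$ in distribution~\cite[Theorem~30.2]{Bil95}. The quantile functions thus converge almost everywhere. They are bounded in $L^2(0,1)$, so they converge in $L^1(0,1)$. But $|T_{\alpha_i}(Z_i)-T_{\alpha_i}(\mathcal N)|$ is at most $e^{L_0}$ times their $L^1$ distance, a contradiction.
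\end{proof}

\paragraph{A Deterministic Construction and Proof of Theorem~\ref{thm:hard}.} Fix $\eta=\rho/(10D^2)$. Take $\gamma$, $g_0$, $C$ and $g$ from Lemma~\ref{lem:top}, with $\gamma$ small enough for Lemma~\ref{lem:tail} as well. Take $\lambda$ from Lemma~\ref{lem:moments}. The numbers $\eta,\gamma,g_0,C,\lambda$ are absolute constants. Let $\alpha$ satisfy $CL\le\lambda\ell$, and let $p$ be an integer with $CL\le p\le CL+2$.

The random string $s$ is a function of $M\le2D\ell$ uniform bits, and each of its symbols depends on at most $2D$ of them. So the first $p$ moments of $\langle s,y\rangle$ do not change if the bits are only $2Dp$-wise independent. To obtain such bits, take a field of characteristic two whose size lies in $[M,2M)$. Evaluate a uniformly random polynomial of degree less than $2Dp$ at $M$ distinct points, and keep one bit of each value.

Let $S_0$ be the multiset that contains, for each such polynomial, the resulting string and its negation. Then $|S_0|$ is a power of two, $2^{2Dp}\le|S_0|\le\ell^{O(L)}$, and $S_0$ can be listed in time $\ell^{O(L)}$. From now on $s$ is uniform in $S_0$. Adding the negations makes $Z_y$ symmetric and preserves its even moments. Hence
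\begin{equation}\label{eq:gauss}
Z_y\text{ is $(\gamma,CL)$-Gaussian for every }y\in\{-1,1\}^\ell.
\end{equation}

\begin{lemma}\label{lem:red}
There is a constant $\epsilon_0>0$ with the following property. Given $G$ and a rational $c\in(0,1)$ with denominator $b$ and $L\le\epsilon_0\ell$, one can construct in time $b^{O(1)}\ell^{O(L)}$ an instance with binary strings of length $\ell$ and $k=cn$, such that whenever $\epsilon\le\epsilon_0c\sqrt{L/\ell}$,
$$\cost(y)\le\OPT+\epsilon n^*\ell\quad\Longrightarrow\quad\cut(y)>\maxcut(G)-\rho\ell.$$
\end{lemma}
\begin{proof}
Let $\epsilon_0=\min(\lambda/C,\eta g_0/2)$. Let $S$ consist of $b$ copies of $S_0$, so that $k=cn$ is an integer.

The multiset $\{\langle s,y\rangle:s\in S\}$ is symmetric about zero. Hence the sum of its $n-k$ largest elements equals the sum of its $k$ largest elements, and both equal $\alpha n\,\sigma_yT_\alpha(Z_y)$. Therefore
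$$\cost(y)=\frac n2\Bigl((1-c)\ell-\alpha\,\sigma_yT_\alpha(Z_y)\Bigr).$$
Let $y^*$ be a maximum cut and write $\sigma_*=\sigma_{y^*}$. Suppose that $\cost(y)\le\OPT+\epsilon n^*\ell$. Since $\OPT\le\cost(y^*)$ and $\alpha\ge c(1-c)$,
$$\sigma_*T_\alpha(Z_{y^*})-\sigma_yT_\alpha(Z_y)\le\frac{2\epsilon(1-c)\ell}\alpha\le\frac{2\epsilon\ell}c\le2\epsilon_0\sqrt{L\ell}\le\eta\,g(\alpha)\sqrt\ell.$$
By~\eqref{eq:gauss} and Lemma~\ref{lem:top}, this implies $(1-\eta)\sigma_*-(1+\eta)\sigma_y\le\eta\sqrt\ell$. By~\eqref{eq:var} we have $\sigma_*+\sigma_y\le\sqrt{6\ell}$. So $\sigma_*-\sigma_y\le\eta(1+\sqrt6)\sqrt\ell$, and $\sigma_*^2-\sigma_y^2\le9\eta\ell$. Applying~\eqref{eq:var} again gives $\cut(y^*)-\cut(y)\le9\eta D^2\ell/4<\rho\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
We apply Lemma~\ref{lem:red} with a value of $c$ specified below, and with a rational $\epsilon$ between $\frac12\epsilon_0c\sqrt{L/\ell}$ and $\epsilon_0c\sqrt{L/\ell}$. Note that $\Lambda=\Theta(\ell)$.

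Either kind of approximation scheme finds a string $y$ with $\cost(y)\le\OPT+\epsilon n^*\ell$. For the minimization version this holds because $\OPT\le n^*\ell$. For the maximization version, run the scheme for every budget $d\le n\ell$, and keep the consensus string of least cost. The run with $d=\OPT$ returns at least $(1-\epsilon)n^*$ strings of total distance at most $\OPT$. Completing them to $n^*$ strings adds at most $\epsilon n^*\ell$. In both cases the formula is satisfiable if and only if $\cut(y)>K-\rho\ell$. It remains to bound the running time.

For (b), take $c=c_\ell$. Since $\alpha\ge1/b$, we have $L=O(\ell^{1-\kappa})$. The instance is built in time $2^{O(\ell^{1-\kappa}\log\ell)}$. The total time is $2^{O(\ell^{1-\delta}+\ell^{1-\kappa}\log\ell)}$, contradicting SH.

For (a), suppose that the running time is $2^{O(\epsilon^{-a})}(n\ell)^{O(\epsilon^{-2+\delta})}$, where we may take $a\ge4$ to be an integer. Let $\kappa=1/a$ and $c=1-2^{-\lceil\ell^{1-\kappa}\rceil}$. Then $L=\Theta(\ell^{1-\kappa})$, $\epsilon=\Theta(\ell^{-\kappa/2})$ and $\log(n\ell)=O(\ell^{1-\kappa}\log\ell)$. The logarithm of the total time is
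\begin{equation}\label{eq:time}
O\bigl(\ell^{1/2}+\ell^{\kappa(1-\delta/2)}\cdot\ell^{1-\kappa}\log\ell\bigr)=O\bigl(\ell^{1-\kappa\delta/2}\log\ell\bigr),
\end{equation}
again contradicting SH.
\end{proof}

The reduction is deterministic, so the randomized form of SH excludes randomized schemes with the same running times.

\section{Further Intractability Results}

The EPTAS of~\cite{BLL11} needs a constant fraction of non-outliers. Theorem~\ref{thm:alg} shows that far fewer suffice, and it locates the threshold.

\begin{corollary}\label{cor:threshold}
Let $\omega$ be a positive, computable, nondecreasing and unbounded function. {\em Min-distance Consensus String with Outliers} has an EPTAS on instances with $n^*\ge n^{1-1/\omega(n)}$. For every fixed $\kappa>0$, it has no EPTAS on instances with $n^*\ge n^{1-\kappa}$ unless {\rm FPT=W[1]}.
\end{corollary}
\begin{proof}
If $\omega(n)\ge\epsilon^{-2}$, then $\Lambda\le\epsilon^{-2}+\ln n$ by~\eqref{eq:lambda}. Otherwise $n$ is bounded by a computable function of $\epsilon$. This proves the first claim.

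For the second, take any instance, repeat each string $t=n^{\lceil1/\kappa\rceil}$ times, and multiply $k$ by $t$. Every cost is multiplied by $t$, and $tn^*\ge(tn)^{1-\kappa}$. So an EPTAS for such instances gives one for all instances, which implies FPT=W[1] by~\cite[Theorem~4]{BLL11}.
\end{proof}

In {\em Consensus Patterns} the input $I$ consists of several texts and a length $\ell$. The task is to choose a string $y$ of length $\ell$ and a length-$\ell$ substring of each text, minimizing the total distance from $y$ to these substrings. The problem has a PTAS with running time $|I|^{O(\epsilon^{-2})}$~\cite{LMW02}. This holds over any alphabet: the first case of the proof of Theorem~\ref{thm:alg}, applied with $S=B$ equal to the optimal substrings and $r=\lceil128/\epsilon^2\rceil$, shows that a vote among at most $2r$ of them is good enough.

\begin{theorem}\label{thm:cp}
Assume SH and let $0<\delta<1$. Then {\em Consensus Patterns} on binary strings has no PTAS with running time $2^{(1/\epsilon)^{O(1)}}|I|^{O(\epsilon^{-2+\delta})}$.
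\end{theorem}
\begin{proof}
Choose $\kappa\le1/4$ and $\alpha=2^{-\lceil\ell^{1-\kappa}\rceil}$ as in the proof of Theorem~\ref{thm:hard}(a), and construct $S_0$. Let $t=\lceil1/(\eta\alpha)\rceil$, which is at most $|S_0|$ for large $\ell$. As in Lemma~\ref{lem:sample}, generate pairwise independent uniform strings $z_1,\dots,z_t\in S_0$ from $|S_0|^2$ seeds. For each seed and each $w\in S_0$, create the text
$$z_1\;w\;(-z_1)\;w\;z_2\;w\;(-z_2)\;w\;\cdots\;z_t\;w\;(-z_t)\;w.$$
There are $m=|S_0|^3$ texts, and $|I|=\ell^{O(L)}$.

Let $\Gamma(y)$ be the largest inner product of $y$ with a length-$\ell$ substring of a text, averaged over the texts. It is nonnegative, and the best solution with consensus $y$ costs $m(\ell-\Gamma(y))/2$. We claim that, for large $\ell$,
\begin{equation}\label{eq:cp}
(1-2\eta)\sqrt{2L}\,\sigma_*\le\max_y\Gamma(y)\le(1+2\eta)\sqrt{2L}\,\sigma_*,
\end{equation}
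where $\sigma_*=\max_y\sigma_y$ is attained at a maximum cut $y^*$.

By Lemma~\ref{lem:tail}(ii), each $z_i$ satisfies $\langle z_i,y^*\rangle\ge(1-\eta)\sqrt{2L}\,\sigma_*$ with probability at least $\alpha$. By Chebyshev's inequality, the probability that no $z_i$ does so is at most $1/(t\alpha)\le\eta$. Every text contains both $z_1$ and $-z_1$, so it contributes a nonnegative amount. This gives the lower bound.

For the upper bound, fix $y$. Let $Y$ be the set of vectors obtained by shifting $y$ at most $\ell$ places to the left or right and filling with zeros. Then $|Y|\le3\ell$. A length-$\ell$ substring meets at most two consecutive blocks of its text. So its inner product with $y$ has the form $\pm\langle z_i,y'\rangle+\langle w,y''\rangle$ with $y',y''\in Y$.

The function $x\mapsto\|\langle s,x\rangle\|_q$ is convex, so its maximum over $[-1,1]^\ell$ is attained at a vertex. Also, the expected maximum of the absolute values of $J$ random variables is at most $J^{1/q}$ times their largest $q$-norm. With $q$ as in Lemma~\ref{lem:tail}(i), we get
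$$\E\max_{i,\,y'}|\langle z_i,y'\rangle|\le(3\ell t\alpha)^{1/q}(1+\eta)\sqrt{2L}\,\sigma_*=(1+\eta+o(1))\sqrt{2L}\,\sigma_*.$$
With $q=4$ and~\eqref{eq:gauss}, we get $\E\max_{y''}|\langle w,y''\rangle|=O(\ell^{3/4})=o(\sqrt L\,\sigma_*)$. This proves~\eqref{eq:cp}.

Take a rational $\epsilon\le\eta\sqrt{L/\ell}$ within a factor two of this bound. The cost of a $(1+\epsilon)$-approximate solution determines $\max_y\Gamma(y)$ up to an additive error $\epsilon\ell\le\eta\sqrt{2L}\,\sigma_*$. By~\eqref{eq:cp} it determines $\sigma_*$ within a factor $1\pm3\eta$, and hence $\sigma_*^2$ up to an error $11\eta\ell$. By~\eqref{eq:var} it determines $\maxcut(G)$ up to an error less than $\rho\ell/2$, which decides the formula. The running time is bounded as in~\eqref{eq:time}, contradicting SH.
\end{proof}

\section{Conclusions and Future Work}

Under SH, the cost of approximating {\em Consensus String with Outliers} is $2^{\Lambda^{1-o(1)}}$, apart from polynomial factors. The table shows the three regimes, with these factors omitted.

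\begin{center}
\begin{tabular}{lll}
\hline
Fraction of outliers & Achieved & Excluded under SH\\
\hline
$c\to0$ & $2^{O((c/\epsilon)^2\log(1/c))}$ & $2^{O(((c/\epsilon)^2\log(1/c))^{1-\delta})}$\\
$c$ constant & $2^{O(\epsilon^{-2})}$ & $2^{O(\epsilon^{-2+\delta})}$\\
$c$ unrestricted & $n^{O(\epsilon^{-2})}$ & $2^{(1/\epsilon)^{O(1)}}n^{O(\epsilon^{-2+\delta})}$\\
\hline
\end{tabular}
\end{center}

Two questions remain open. First, we do not know whether time $2^{o(\Lambda)}(n\ell)^{O(1)}$ is possible. Our reduction has $\Lambda=\Theta(\ell)$, but bounded-degree {\em Max-Cut} has a 3-SAT encoding of linear size. With ETH refuted, a sharper lower bound would need a different starting point.

Second, we do not exclude time $f(\epsilon)(n\ell)^{O(\epsilon^{-2+\delta})}$ for functions $f$ that grow faster than every $2^{(1/\epsilon)^{O(1)}}$. An approximate solution is specified by $O(\epsilon^{-2})$ input strings, so FPT=W[P] would give an EPTAS. Handling every computable $f$ under SH would therefore show that SH implies FPT$\ne$W[P], which to our knowledge is open.

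\begin{thebibliography}{99}
\bibitem{BGGLT18} V.~Bhattiprolu, M.~Ghosh, V.~Guruswami, E.~Lee and M.~Tulsiani. Inapproximability of matrix $p\to q$ norms. arXiv:1802.07425, 2018.
\bibitem{Bil95} P.~Billingsley. {\em Probability and Measure}, third edition. Wiley, 1995.
\bibitem{BLL11} C.~Boucher, C.~Lo and D.~Lokshtanov. Outlier detection for DNA fragment assembly. arXiv:1111.0376, 2011.
\bibitem{BLL15} C.~Boucher, C.~Lo and D.~Lokshtanov. Consensus Patterns (probably) has no EPTAS. In {\em Proc.\ ESA}, 2015.
\bibitem{BBHLV05} B.~Brejov\'a, D.~G. Brown, I.~M. Harrower, A.~L\'opez-Ortiz and T.~Vina\v{r}. Sharper upper and lower bounds for an approximation scheme for Consensus-Pattern. In {\em Proc.\ CPM}, pages 1--10, 2005.
\bibitem{CG89} B.~Chor and O.~Goldreich. On the power of two-point based sampling. {\em J.\ Complexity} 5, 1989.
\bibitem{CLPPS15} M.~Cygan, D.~Lokshtanov, M.~Pilipczuk, M.~Pilipczuk and S.~Saurabh. Lower bounds for approximation schemes for Closest String. arXiv:1509.05809, 2015.
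\bibitem{Din07} I.~Dinur. The PCP theorem by gap amplification. {\em J.\ ACM} 54(3), 2007.
\bibitem{Gol26} N.~Golowich. The fine-grained complexity of approximate Nash equilibrium and free games. arXiv:2609.07136, 2026.
\bibitem{HO10} J.~M. Hendrickx and A.~Olshevsky. Matrix $p$-norms are NP-hard to approximate if $p\ne1,2,\infty$. arXiv:0908.1397, 2009.
\bibitem{KSS10} A.~Kumar, Y.~Sabharwal and S.~Sen. Linear-time approximation schemes for clustering problems in any dimensions. {\em J.\ ACM} 57(2), 2010.
\bibitem{LMW02} M.~Li, B.~Ma and L.~Wang. Finding similar regions in many sequences. {\em J.\ Comput.\ Syst.\ Sci.} 65:73--96, 2002.
\bibitem{McD89} C.~McDiarmid. On the method of bounded differences. In {\em Surveys in Combinatorics}, 1989.
\bibitem{MIT26} MIT Hardness Group, J.~Brunner, E.~D. Demaine, F.~Frei, T.~Gomez, M.~Hecher, J.~Li and J.~Lynch. ETH is dead, long live SH. arXiv:2611.02650, 2026.
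\bibitem{PY91} C.~H. Papadimitriou and M.~Yannakakis. Optimization, approximation, and complexity classes. {\em J.\ Comput.\ Syst.\ Sci.} 43, 1991.
\bibitem{SH90} R.~E. Stearns and H.~B. Hunt III. Power indices and easier hard problems. {\em Math.\ Systems Theory} 23, 1990.
\end{thebibliography}

\end{document}
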